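\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Polyelectrolyte Solutions with Multivalent Salts\\ at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rigid polyions in a hard-sphere electrolyte of arbitrary valences, keeping all ionic correlations. For well separated polyions and any fixed Coulomb coupling, we prove that the exact density of each ionic species lies within a constant factor of its Poisson-Boltzmann value. The constant is independent of the salt concentrations, the polyion length and the volume. For dilute salt, this determines the free energy of mobile polyions up to a bounded term per charged group, and the competitive binding isotherms of a long polyion up to bounded factors. If $c_1$ and $c_z$ are the activities of monovalent and $z$-valent counterions, the bound multivalent fraction is of order $\min(\Gamma,1)$, with $\Gamma=c_z/c_1^z$. The bound monovalent fraction decays as $\Gamma^{-1/(2z)}$. This exponent is one half of that predicted by association theories.
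\end{abstract}

\section*{1. Introduction}

A charged polymer seldom meets only one kind of counterion. In the cell, as in the laboratory, DNA is surrounded by monovalent salt and by multivalent cations, and the two compete to neutralize it. Kuhn, Levin, and Barbosa (KLB) \cite{KLB} treated this competition for rigid polyions by a Debye-H\"uckel-Bjerrum theory. They assembled an approximate free energy, minimized it over the numbers of associated ions, and found a gradual, uncooperative exchange of monovalent for divalent counterions. Manning's two-variable theory \cite{Man} and the later two-phase model of Burak, Ariel, and Andelman \cite{BAA} also divide the ions into bound and free. All three lead to a law of mass action, and none controls its error.

The division can be avoided by using the Poisson-Boltzmann (PB) equation. Its solution around a cylinder is well understood without salt \cite{FKL} and with a single dilute salt \cite{Ram,TW,VS}. Mixtures have been treated by approximate and numerical methods \cite{RB,BAA}. The equation itself, however, neglects the correlations between ions. For multivalent counterions these are strong \cite{Shk}, and they do not disappear on dilution, since the condensed layer stays dense. Simulations and two-dimensional calculations indicate that the salt-free condensation threshold survives them \cite{NN}.

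The closest rigorous result known to us is that of Kennedy \cite{Ken}, who derived the PB equation for a charge-symmetric electrolyte with external charges when the plasma parameter tends to zero. Brydges and Federbush \cite{BF} proved screening in a dilute bulk electrolyte without charge symmetry. Neither result covers a correlated condensed layer. For the one-component Coulomb gas, Thoma \cite{Tho} obtained density bounds from a maximum principle, and Cohen and Hern\'andez \cite{CH} bounded exponential moments of the potential. Our method is related to these two works, but it must handle both signs of charge, as well as hard cores.

Here we show that the PB equation gives the ionic densities of the primitive model correctly up to bounded factors, at any coupling and in any excess of salt (Theorem 1). Two consequences follow. The first is the free energy of the solution with a bounded error (Theorem 2). Its leading term is the one expected from Manning's theory; what is new is its derivation from the partition function, with the error bound. The second is the form of the binding isotherms (Theorem 3), which violates mass action. We are not aware of an earlier statement of the exponent found there, even within PB theory.

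\section*{2. The model}

A cube $\Omega$ of volume $V$ contains $N$ rigid polyions. Each carries $Z\ge1$ negative elementary charges, spread uniformly over an axis of length $L=Zb$. Its hard core is the set of points within $a_p/2$ of the axis. The small ions are hard spheres whose common diameter is our unit of length. They belong to finitely many species, with nonzero integer valences $z_i$, $|z_i|\le\bar z$. Their centers range over the set $A$ of points of $\Omega$ at distance at least $a=(a_p+1)/2$ from every axis. Energies are measured in $k_BT$. Two unit charges interact as $\ell/r$, where $\ell$ is the Bjerrum length, and $\xi=\ell/b$ is the Manning parameter.

This is the model of KLB, except that we round the ends of the rods, allow any valences, and exchange the small ions with a reservoir. The ions are thus grand canonical, with activities $0<c_i\le1$ obeying $\sum_iz_ic_i=0$. We put
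\begin{equation}
\kappa^2=4\pi\ell\sum_iz_i^2c_i,\qquad \Lambda=\ln\frac1{\kappa a},\qquad
u_0=\min_{z_i>0}\frac{\ln(1/c_i)}{z_i}.
\end{equation}
The letter $C$ denotes positive constants that depend only on $\ell$, $b$, $a_p$ and the valences. They {\it never} depend on $c_i$, $L$, $N$ or $V$. The same holds for the constants in $O(\cdot)$, and $P\asymp P'$ means $C^{-1}\le P/P'\le C$.

In this section the polyions are held fixed, and their charge is multiplied by $\lambda\in[0,1]$. Following Onsager \cite{Ons}, we spread the charge of the ion at $x_j$ uniformly over its hard sphere, with normalized density $\eta_j$. Likewise we spread each element of an axis over a ball of diameter $a_p$. By Newton's theorem no interaction between distinct particles changes. The polyions then have charge density $-\lambda\sigma=-\lambda\sum_k\sigma_k$, with $0\le\sigma\le\sigma_0=6/(\pi ba_p^2)$. The fluctuating potential $\phi$ and the PB potential $-u$ vanish at infinity and obey
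\begin{align}
-\Delta\phi&=4\pi\ell\Big(\sum_jz_j\eta_j-\lambda\sigma\Big),\\
\Delta u&=4\pi\ell\,\big(1_Af(u)-\lambda\sigma\big),\qquad f(u)=\sum_iz_ic_i\,(e^{z_iu}-1).\label{PB}
\end{align}
Since $f$ is increasing, (\ref{PB}) satisfies the comparison principle and has a unique solution, which is nonnegative. For $u\ge0$ each term of $f$ is nonnegative, and $f(u)\ge\kappa^2u/C$.

Let $\rho_i(x)$ be the exact mean density of species $i$. Let $e^{-W}$ be the ratio of the grand partition functions with and without the fully charged polyions, their smeared self energies being included. Inserting the cores and then charging them gives
\begin{equation}\label{charging}
W=W_0-\int_0^1d\lambda\int\sigma\av{\phi},
\end{equation}
where $W_0\ge0$ is the work of inserting the uncharged cores. The PB counterpart is $W_{PB}=\int_0^1d\lambda\int\sigma u$. Finally, let $r_k(x)$ be the distance from $x$ to the $k$th axis. We call an arrangement {\it $s$-separated} if the tubes $\{r_k<s\}$ are disjoint and lie in $\Omega$.

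\medskip
\noindent{\bf Theorem 1.} {\it There is a constant $s_0$, depending only on $\ell$, $b$, $a_p$ and the valences, such that every $s_0$-separated arrangement satisfies}
\begin{equation}\label{main}
|\av{\phi}+u|\le C\ \text{ on }\mathbb R^3,\qquad
\rho_i\asymp c_ie^{z_iu}\ \text{ on }A,\qquad
|W-W_{PB}|\le CNZ .
\end{equation}

The usual variational bounds commit an error for each ion of the salt, and so cannot give (\ref{main}) when $V\to\infty$. We shall instead derive a differential inequality for the exponential moments of the potential. It rests on a local estimate.

\medskip
\noindent{\bf Lemma 1.} {\it Let $B_r$ be the ball of radius $r$ about $y$, and let $|\Delta X|\le D$ on $B_3$. For all $t,\epsilon>0$ there is $C'=C'(D,t,\epsilon)$ such that}
\begin{equation}
\int_{B_1}e^{tX}\le\epsilon\int_{B_3}|\nabla X|^2e^{tX}+C'e^{tX(y)} .
\end{equation}

\noindent{\it Proof.} Add a constant to $X$ so that the left side equals 1. We may suppose that the first term on the right is less than 1, and we must then bound $X(y)$ from below. The Poincar\'e inequality
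\[
\|h\|_{L^2(B_3)}\le C\big(\|\nabla h\|_{L^2(B_3)}+\|h\|_{L^2(B_1)}\big),
\]
applied to $h=e^{tX/2}$, bounds $\int_{B_3}e^{tX}$. Subtracting the Newtonian potential of the source in $B_3$, we write $X$ as a harmonic function $X_h$ plus a function bounded by a multiple of $D$. The mean value property and Jensen's inequality give an upper bound $X_h\le C''$ on $B_2$. At some point of $B_1$ we have $e^{tX}\ge1/|B_1|$, so $C''-X_h$ is bounded there. Harnack's inequality for this nonnegative harmonic function bounds it at $y$. \hfill$\Box$

\medskip
We now measure the potential relative to a trial ionic charge density $g$, supported in $\Omega$. Let $X$ vanish at infinity and solve
\begin{equation}\label{X}
-\Delta X=4\pi\ell\Big(\sum_jz_j\eta_j-g\Big).
\end{equation}
Put $\Theta(x)=1$ if no ionic center lies within unit distance of $x$, and $\Theta(x)=0$ otherwise. Adding an ion of species $i$ at $x$ multiplies the Gibbs weight by $n_i\Theta e^{-z_iX}$, where $n_i=1_Ac_ie^{-z_i(\phi-X)}$ does not depend on the ionic configuration. Relabeling the particles in the grand canonical sum gives the insertion identity \cite{Wid},
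\begin{equation}\label{ins}
\Big\langle\sum_{j\ \text{of species}\ i}H(x_j;\text{the other ions})\Big\rangle
=\int dx\;n_i(x)\,\big\langle\Theta(x)e^{-z_iX(x)}H(x;\text{all ions})\big\rangle .
\end{equation}
The next lemma uses only (\ref{X}), (\ref{ins}) and the hard cores, so that the $n_i$ may be any nonnegative functions supported in $\Omega$. We write $n_+$ and $n_-$ for their sums over cations and anions, and $n=n_++n_-$.

\medskip
\noindent{\bf Lemma 2.} {\it Fix $t=54\bar z$. There is a constant $\theta\in(0,1]$ with the following property. If, for some $K\ge1$, the inequalities
\begin{equation}\label{hyp}
-\theta\le g\le1+\sigma_0,\qquad n\le K,\qquad g\ge n_+/K-Kn_-
\end{equation}
hold everywhere, then $\av{e^{tX(x)}}\le C_K$ for all $x$. If they hold with $g$ replaced by $-g$ and $n_\pm$ interchanged, then $\av{e^{-tX(x)}}\le C_K$. Here $C_K$ may depend on $K$, but $\theta$ does not.}

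\medskip
\noindent{\it Proof.} By charge conjugation it is enough to prove the first statement.

{\it (i) The weight.} Let $B$ be a unit ball, and let $0\le\omega\le1$ be a function supported in $\Omega$, to be chosen later. Let $w>0$ solve
\[
-\Delta w+\omega w=1_B,\qquad w(\infty)=0 .
\]
Positivity of $w$ at infinity implies $\int\omega w\le|B|$. Comparison with the solution for $\omega\equiv1$ bounds $w$ from below on $B$ by an absolute constant. Thus $\Delta w=(\omega-1_B/w)w$ has a bounded coefficient. By Harnack's inequality for such equations (\cite{GT}, Theorem 8.20), $w$ varies by at most an absolute factor on any ball of radius 3.

{\it (ii) An inequality for each configuration.} Put $Y=e^{tX}$, $\gamma=4\pi\ell t$, and
\[
J=\int w|\nabla X|^2Y,\qquad I_\pm=\sum_{j:\ \pm z_j>0}w(x_j)Y(x_j).
\]
Equation (\ref{X}) gives
\begin{equation}\label{lap}
\frac1\gamma\int w\Delta Y=\frac{t^2}{\gamma}J+\int wgY-\sum_jz_j\int wY\eta_j .
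\end{equation}
Because of the hard cores, $|\Delta X|\le C$, and no point lies in more than $7^3$ of the balls of radius 3 centered at the ions. We apply Lemma 1 at the ionic centers, multiply by $w(x_j)$, and sum. For sufficiently small $\epsilon$ and some $C_1\ge1$ this yields
\begin{align}
\sum_{z_j>0}z_j\int wY\eta_j&\le\frac{t^2}{2\gamma}J+C_1I_+,\label{cat}\\
\int(1-\Theta)\,wY&\le J+C_1(I_++I_-).\label{occ}
\end{align}
The bound on $\Delta X$ also gives $\int X\eta_j\ge X(x_j)-C$. By Jensen's inequality, after increasing $C_1$,
\begin{equation}\label{an}
\sum_{z_j<0}|z_j|\int wY\eta_j\ge I_-/C_1 .
\end{equation}
We choose $\theta=\min\{1,\,t^2/(4\gamma),\,1/(4C_1^2)\}$, which depends on neither $K$ nor $\omega$. Combining (\ref{lap})--(\ref{an}), we find
\begin{equation}\label{det}
\frac1\gamma\int w\Delta Y\ge\int wY\,[\,g+2\theta(1-\Theta)\,]+\frac{I_-}{2C_1}-2C_1I_+ .
\end{equation}

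{\it (iii) The average.} The number of ions in $\Omega$ is bounded, so all averages are finite. An ion of valence $z_i$ contributes the constant $3\ell z_i$ to $X$ at its own center. Applying (\ref{ins}) to $I_\pm$ therefore turns (\ref{det}) into $\av{\int w\Delta Y}\ge\gamma\av{\int wYS}$, where, for some $C_2\ge1$,
\[
S=g+2\theta(1-\Theta)+\Theta\Big[\frac1{C_2}\sum_{z_i<0}n_ie^{-z_iX}-C_2\sum_{z_i>0}n_ie^{-z_iX}\Big].
\]
Set $\delta=\min\{\theta,1/2,1/\gamma\}/K$. We claim that, at every point,
\begin{equation}\label{coer}
YS\ge\delta n\,(Y-C_K).
\end{equation}
There are three cases.
\begin{itemize}
\item If $\Theta=0$, then $S\ge\theta\ge\delta n$.
\item If $\Theta=1$ and $e^X\ge2KC_2$, then (\ref{hyp}) gives $S\ge n_+/(2K)+Kn_-\ge\delta n$.
\item If $\Theta=1$ and $e^X<2KC_2$, then $Y$ and all the $e^{(t-z_i)X}$ are bounded, since $t\ge\bar z$. As $g\ge-Kn_-$, we get $YS\ge-C_Kn$, and (\ref{coer}) follows on increasing $C_K$.
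\end{itemize}

{\it (iv) Conclusion.} Take $\omega=\gamma\delta n\le1$, so that $\av{\int w\Delta Y}\ge\int\omega w(\av Y-C_K)$. Both $w$ and $Y-1$ decay at least as $1/|x|$, and their gradients as $1/|x|^2$. Green's identity then gives
\[
\int_B(\av Y-1)=\int\omega w\,(\av Y-1)-\Big\langle\int w\Delta Y\Big\rangle\le C_K\int\omega w\le C_K|B| .
\]
At the center of $B$, $X$ exceeds its mean over $B$ by at most $C$. Jensen's inequality now bounds $\av Y$ at this point, which was arbitrary. \hfill$\Box$

\medskip
To construct a suitable $g$ we need an upper bound on the PB solution. Let $\sigma_\infty(r)$ be the smeared density of an infinite polyion, so that $\sigma_k\le\sigma_\infty(r_k)$. For $s\ge2a$ put $\nu_s=1/[\pi b(s^2-a^2)]$. Let $\zeta(r)$ be the $C^1$ function that vanishes for $r\ge s$ and solves
\[
\zeta''+\zeta'/r=4\pi\ell\,(\nu_s1_{a<r<s}-\sigma_\infty).
\]
By Gauss's law, $\zeta'\le0$ and $0\le\zeta\le2\xi\ln(s/a)+C$. Beyond the ends of an axis the Laplacian of $\zeta(r_k)$ has an additional term $\zeta'/r\le0$. An $s$-separated arrangement therefore satisfies $\Delta\sum_k\zeta(r_k)\le4\pi\ell(\nu_s1_A-\sigma)$. If $f(u_*)\ge\nu_s$ for a constant $u_*$, then $u_*+\lambda\sum_k\zeta(r_k)$ is a supersolution of (\ref{PB}), and
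\begin{equation}\label{bar}
u\le u_*+2\lambda\xi\ln(s/a)+C .
\end{equation}

\medskip
\noindent{\it Proof of Theorem 1.} Choose $s_0\ge2a$ with $\nu_{s_0}\le\theta$, and define $u_*$ by $f(u_*)=\theta$. Let $v$ solve (\ref{PB}) with $f$ replaced by $\min(f,\theta)$. The same supersolution gives $v\le u_*+C_0$ for a constant $C_0$. Hence
\[
f(v-C_0)\le\min(f(v),\theta)\le f(v).
\]
This says that $v-C_0$ is a subsolution and $v$ a supersolution of (\ref{PB}), so $u\le v\le u+C_0$.

We take $g=1_A\min(f(v),\theta)$. Then $X=\phi+v$, $n_i=1_Ac_ie^{z_iv}$, and $0\le g\le\theta$. The bounds $0\le v\le u_*+C_0$ imply $n\le C$ and $0\le f(v)\le C$. On $A$ we thus have
\[
(n_+-\bar zn_-)/C\le f(v)/C\le g\le f(v)\le\bar zn_+-n_- ,
\]
while $g=n=0$ elsewhere. Both parts of Lemma 2 apply with a constant $K$, and $\av{e^{\pm tX}}\le C$. This proves the first statement of (\ref{main}). It also proves the upper bound on the densities, since $\rho_i=n_i\av{\Theta e^{-z_iX}}$ by (\ref{ins}).

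For the lower bound put $P=\av{\Theta(x)}$. When $\Theta(x)=0$, the unit ball about $x$ contains $p$ centers, with $1\le p\le27$. Their mutual energy is bounded, and their removal makes $\Theta(x)=1$. Using (\ref{ins}) $p$ times, we obtain
\[
1-P\le C\sum_{p=1}^{27}\ \sum_{i_1,\dots,i_p}\ \int_{|x_l-x|<1}dx_1\cdots dx_p\,
\Big\langle\Theta(x)\,e^{-\sum_lz_{i_l}X(x_l)}\Big\rangle\le C\sqrt P .
\]
The last step uses the Schwarz and H\"older inequalities, with $2p\bar z\le t$. Thus $P\ge1/C$, and the Schwarz inequality gives $\rho_i\ge n_iP^2/\av{e^{z_iX}}\ge n_i/C$.

In view of (\ref{charging}), it remains to bound $W_0$. Remove the polyions, and multiply the activities in $\Omega\setminus A$ by $\mu\in(0,1]$. Neutrality of the reservoir gives $n_\pm\le\bar zn_\mp$, so Lemma 2 applies with $g=0$. The densities in $\Omega\setminus A$ are therefore at most $C\mu$, and
\[
W_0=\int_0^1\frac{d\mu}\mu\int_{\Omega\setminus A}\sum_i\rho_i\le C|\Omega\setminus A|\le CNZ .
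\]
This completes the proof. \hfill$\Box$

\medskip
For $N=0$ the theorem shows that $\rho_i\asymp c_i$. To the accuracy of the results below, the activities may therefore be read as concentrations in the reservoir.

\section*{3. Results and Conclusions}

We first release the polyions. Their excess free energy $F$ is defined by letting $e^{-F}$ be the average of $e^{-W}$ over independent uniform positions and orientations, with $W=\infty$ for overlapping cores. The axes are kept at least $s_0$ from the walls, but no separation between polyions is imposed. In particular, bundles are allowed. We write $\rho_p=N/V$ and
\begin{equation}
\xi_e=\min\Big\{\xi,\ \frac{u_0}{2\Lambda}\Big\}.
\end{equation}

\medskip
\noindent{\bf Theorem 2.} {\it Let $\Lambda$ exceed a sufficiently large constant, and suppose that $\kappa L\ge1$ and $Z\rho_p\le\kappa^2/\ell$. For all sufficiently large $V$,}
\begin{equation}\label{F}
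\frac F{NZ}=\xi_e\Big(2-\frac{\xi_e}\xi\Big)\Lambda+O(1).
\end{equation}

\noindent{\it Proof.} Denote the leading term by $\mathcal F$.

{\it Upper bound.} Let $R=\epsilon/\kappa$, with a small constant $\epsilon\le1$. Then $s_0\le R\le L$. For an $R$-separated arrangement we use (\ref{bar}) twice. With $s=R$ we may take $u_*=O(1)$, since $\nu_R\le C\kappa^2$. With $s=s_0$ we may take $u_*=u_0+1$. Thus
\begin{equation}\label{ub}
u\le\min\{2\lambda\xi\Lambda,\,u_0\}+C .
\end{equation}
Integration over $\lambda$ and Theorem 1 give $W\le NZ(\mathcal F+C)$.

A large cube holds at least $V/(128R^2L)$ disjoint boxes of size $4R\times4R\times4L$. For small $\epsilon$ this number is at least $2N$. The tube of radius $R$ about an axis fits in a box if its center lies in the central $R\times R\times L$ part and its tilt is below $R/L$. Each successive polyion therefore fits in an unused box with probability at least $R^2/(CL^2)$. The arrangement is $R$-separated with probability at least $e^{-CNZ}$, and so $F\le NZ(\mathcal F+C)$.

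{\it Lower bound.} Consider any arrangement without overlaps. Let $u_k$, $v_k$ and $g_k$ be the functions in the proof of Theorem 1 for the $k$th polyion alone in $\Omega$. In the full system we choose
\[
g=g_k+\lambda\sum_{l\ne k}\sigma_l,\qquad X=\phi+v_k,\qquad n_i=1_Ac_ie^{z_iv_k}.
\]
Then $0\le g\le1+\sigma_0$. The other conditions (\ref{hyp}) hold on $A$ as before, and outside $A$ because $n=0$. The first part of Lemma 2 gives $-\av\phi\ge u_k-C$. Using this on the support of $\sigma_k$ in (\ref{charging}), we find
\[
W\ge\sum_kW_{PB}^{(k)}-CNZ ,
\]
where $W_{PB}^{(k)}$ refers to the $k$th polyion alone.

For one polyion, the PB solution maximizes the concave functional
\[
\lambda\int\sigma h-\frac1{8\pi\ell}\int|\nabla h|^2-\int_A\sum_ic_i(e^{z_ih}-1).
\]
The maximum vanishes at $\lambda=0$ and has derivative $\int\sigma u$, so it equals $W_{PB}$ at $\lambda=1$. Let $r$ be the distance to the axis, and put
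\[
\tau=\ln(r/a),\qquad d(\tau)=1+\min(\tau,\Lambda-\tau).
\]
We use the trial function $h=2\xi_e(\Lambda-\tau)-2\ln d(\tau)$ for $0\le\tau\le\Lambda$, continued by constants on both sides. The volume element is $(2\pi L+4\pi r)r^2d\tau$, with $r\le1/\kappa\le L$.

The first term of the functional is $2Z\xi_e\Lambda$. The gradient term is $Z\xi_e^2\Lambda/\xi+O(Z)$, because $\ln d$ vanishes at both ends and has a bounded Dirichlet integral. For a cation, the logarithm of $c_ir^2e^{2z_i\xi_e(\Lambda-\tau)}$ is affine in $\tau$ and bounded above at both ends. Hence $c_ir^2e^{z_ih}\le C/d^2$. For an anion, $c_ir^2e^{z_ih}\le Cd^{2\bar z}e^{-2(\Lambda-\tau)}$. The last integral is thus $O(Z)$, and $W_{PB}^{(k)}\ge Z(\mathcal F-C)$. \hfill$\Box$

\medskip
The leading term of (\ref{F}) is the minimum, over bound cation fractions $m_i\ge0$, of
\[
\xi\Big(1-\sum_iz_im_i\Big)^2\Lambda+\sum_im_i\ln(1/c_i).
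\]
This is the logarithmic part of Manning's two-variable free energy \cite{Man}. In the KLB theory, the polyion-counterion term and the internal partition function of a cluster combine into the same expression with $\Lambda+\ln Z$ in place of $\Lambda$. Theorem 2 shows that the $\ln Z$ should be absent for polyions longer than the Debye length.

\medskip
We turn to the binding isotherms. The salt now consists of cations of valences $1$ and $z\ge2$, and of monovalent anions with $c_-=c_1+zc_z$. The KLB mixture is $z=2$. We place one fully charged polyion at the center of the cube, and let first $V$ and then $L$ tend to infinity. Let $m_1$ and $m_z$ be the mean numbers of counterions per charged group within the distance $r_0=(a/\kappa)^{1/2}$ of the axis. This distance is far from both the surface and the Debye length. The following holds for every limit point of $(m_1,m_z)$.

\medskip
\noindent{\bf Theorem 3.} {\it Let $\xi>1$ and $\Gamma=c_z/c_1^z$, and let $\Lambda$ exceed a sufficiently large constant. Then
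\begin{align}
m_1+zm_z&=1-\frac{\xi_e}\xi+O\Big(\frac{\ln\Lambda}\Lambda\Big),\label{sum}\\
m_z&\asymp\min\{\Gamma,1\},\label{mz}\\
m_1&\asymp\min\{1,\Gamma^{-1/(2z)}\}\qquad\text{for }\Gamma\le\Lambda^{2z}.\label{m1}
\end{align}
For $\Gamma>\Lambda^{2z}$ one has $m_1\le C/\Lambda$.}

\medskip
\noindent{\it Proof.} {\it (i) The radial problem.} At fixed activities, $u$ and $\Delta u$ are bounded uniformly in $V$ and $L$. Every local limit of $u$ along the axis, taken away from its ends, is therefore a bounded PB solution for an infinite cylinder. The difference $h$ of two such solutions obeys $\Delta h=qh$, with $q\ge0$ everywhere and $q$ bounded away from zero for $r>a$. A Brownian path spends an infinite time outside the cylinder, so the Feynman-Kac formula gives $h=0$. Thus, away from the ends, $u$ converges to a unique radial function $U(\tau)\ge0$. The ends do not contribute to quantities per charged group.

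Define $Q=-U'/2$ and $y_i=2\pi\ell c_ir^2e^{z_iU}$, where primes denote $d/d\tau$. The PB equation becomes
\begin{equation}\label{ode}
Q'=-(y_1+zy_z-y_-),\qquad(\ln y_i)'=2(1-z_iQ),\qquad Q(0)=\xi .
\end{equation}
Since $f(U)\ge0$ and $U$ is bounded, $Q$ decreases to zero. Hence $U$ decreases, and $\ln y_1$ and $\ln y_z$ are convex. Theorem 1 gives
\begin{equation}\label{my}
m_i\asymp\int_0^{\Lambda/2}y_i\,d\tau .
\end{equation}

{\it (ii) The end points.} By monotonicity, $\xi\ge\pi\ell(r^2-a^2)f(U)$ at every $r$. At $r=1/\kappa$ this gives $U(\Lambda)\le C$. From (\ref{ub}) we have $U(0)\le u_0+C$. As long as $Q\ge(1+\xi)/2$, both counterion species obey $y_i\le y_i(0)e^{-(\xi-1)\tau}$. Integrating $Q'$ over this interval, we get $y_1(0)+zy_z(0)\ge(\xi-1)^2/2$. Therefore $U(0)=u_0+O(1)$, or
\begin{equation}\label{surf}
y_z(0)\asymp\min\{\Gamma,1\},\qquad y_1(0)\asymp\alpha^2,\qquad\alpha\equiv\min\{1,\Gamma^{-1/(2z)}\}.
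\end{equation}

{\it (iii) Decay.} We claim that for all three species
\begin{equation}\label{KO}
y_i(\tau)\le C/d(\tau)^2,\qquad0\le\tau\le\Lambda .
\end{equation}
For the coions this follows from $y_-\le\frac12e^{-2(\Lambda-\tau)}$. For the counterions, $y_i\le C$ at both ends, and so throughout by convexity. We then use the argument of Keller and Osserman \cite{KO}. By (\ref{ode}), the function $p=\ln y_i+\frac z4e^{-2(\Lambda-\tau)}$ satisfies $p''\ge2y_i\ge e^p/C$. Start at $\tau$ and move in a direction in which $p$ does not decrease. There $p'^2\ge(e^p-e^{p(\tau)})/C$, so $p$ can remain finite only over a distance $Ce^{-p(\tau)/2}$. This distance must be at least $\min(\tau,\Lambda-\tau)$, which proves (\ref{KO}).

{\it (iv) The sum rule.} Equations (\ref{ode}) and (\ref{KO}) give $|Q(\tau)-Q(\Lambda/2)|\le C/d(\tau)$. Also $2\int_0^\Lambda Q\,d\tau=u_0+O(1)$. Since $u_0\le2\Lambda+C$ and $\xi>1$, we have $\xi_e=u_0/(2\Lambda)$, and so
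\[
Q(\Lambda/2)=\xi_e+O(\ln\Lambda/\Lambda).
\]
The PB ionic charge within $r_0$ is $1-Q(\Lambda/2)/\xi$ per charged group.

To pass to the exact charge, let $\chi$ be a fixed smooth function of $\tau/\Lambda$, equal to 1 for $\tau\le\Lambda/2$ and to 0 for $\tau\ge3\Lambda/4$. The exact smeared ionic charge and the PB ionic charge, integrated against $\chi$, differ by
\[
-\frac1{4\pi\ell}\int(\av\phi+u)\,\Delta\chi .
\]
Apart from end terms, $\int|\Delta\chi|\le CL/\Lambda$. By Theorem 1 the difference is thus $O(1/\Lambda)$ per charged group. By (\ref{KO}) and Theorem 1, the ions in or within unit distance of the transition zone also number $O(1/\Lambda)$ per charged group, in both descriptions. The exponential bound on $y_-$ gives the same for the coions inside it. This proves (\ref{sum}).

{\it (v) The multivalent ions.} The inequality $y_z\ge y_z(0)e^{-2z\xi\tau}$ gives the lower bound in (\ref{mz}). For the upper bound we use (\ref{KO}) when $\Gamma>1$. When $\Gamma\le1$ we use the following relation, valid for every $\Gamma$:
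\begin{equation}\label{yz}
y_z=\Gamma\,y_1^z\,(2\pi\ell r^2)^{1-z}\le C\Gamma e^{-2\tau},\qquad0\le\tau\le\Lambda .
\end{equation}

{\it (vi) The monovalent ions.} Put $M=\int_0^{\Lambda/2}y_1\,d\tau$. On $[0,\Lambda/2]$, convexity together with (\ref{surf}) and (\ref{KO}) gives
\[
y_1\le C\min\{\alpha^2+\Lambda^{-2},\ \tau^{-2}\}.
\]
Hence $M\le C(\alpha+1/\Lambda)$, which proves both upper bounds on $m_1$.

For the lower bound, let $Q(\tau_*)=1$. On $[0,\tau_*]$ we have $U'\le-2$. As $U\ge0$ and $U(\Lambda)\le C$, it follows that $\tau_*\le\Lambda+C\le3\Lambda/2$. On the same interval $y_1$ decreases, so $\int_0^{\tau_*}y_1\,d\tau\le3M$. Moreover $y_z\le Ce^{-2\tau}$ there, by (\ref{ode}). Integrating $Q'$ from $\tau$ to $\tau_*$, we find
\[
Q(\tau)-1\le3M+Ce^{-2\tau},
\]
which holds trivially for $\tau>\tau_*$ as well. Equation (\ref{ode}) now gives $y_1\ge\alpha^2e^{-6M\tau}/C$, and therefore
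\[
M\ge\frac{\alpha^2}C\min\Big\{\frac1M,\ \Lambda\Big\}.
\]
If $\Gamma\le\Lambda^{2z}$, then $\alpha\Lambda\ge1$, and either alternative gives $M\ge\alpha/C$. With (\ref{my}) this proves (\ref{m1}). \hfill$\Box$

\medskip
Equation (\ref{mz}) puts a limit on cooperativity. Multiplying $\Gamma$ by any factor $k\ge1$ multiplies $m_z$ by at most $Ck$, however dilute the salt. In this sense the uncooperative binding found by KLB is a property of the model itself.

The approach to saturation, on the other hand, differs from their prediction. At high dilution the KLB free energy is stationary when $m_2(1-m_1-m_2)/m_1^2\propto\Gamma$, so that $m_1\propto\Gamma^{-1/2}$ for large $\Gamma$. The two-phase models give $\Gamma^{-1/z}$ in general \cite{BAA}. Now let $\kappa\to0$ at fixed $\Gamma\ge1$. Then $\xi_e\to1$, and by Theorem 3 every limiting value satisfies
\begin{equation}\label{sat}
1-\frac1\xi-zm_z\;=\;m_1\;\asymp\;\Gamma^{-1/(2z)} .
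\end{equation}
For divalent salt the exact exponent is thus $1/4$ instead of $1/2$, at every coupling. The left side of (\ref{sat}) does not depend on our convention for $r_0$, since (\ref{yz}) keeps the bound multivalent ions at finite distances in this limit.

The proof shows where mass action fails. By (\ref{surf}), the density of monovalent ions at contact does fall as $\Gamma^{-1/z}$. These ions, however, see a polyion whose net charge is almost at their condensation threshold. As they are displaced, the remaining ones spread over a range $\ln(r/a)\sim\Gamma^{1/(2z)}$. A binding layer of fixed volume cannot describe this swelling.

Finally, we note the limits of these results. We have not evaluated the constants, and they may be large at strong coupling. Correlation effects such as charge inversion at finite salt concentration \cite{Shk} are contained in them, and jumps of $m_z$ by a bounded factor are not excluded. Theorem 1 holds for all activities $c_i\le1$, but Theorems 2 and 3 concern dilute salt. They give no numerical prediction for the $10$ mM example of KLB, where $\Lambda<1$. The osmotic coefficient depends on the derivative of the bounded term in (\ref{F}), and is not determined here.

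\end{document}
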